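\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{rem}[Thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Si}{\mathscr{S}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\dbar}{\;{\mathchar'26\mkern-10mu d}}

\title[Truncated Fourier Integral Operators]{A Short Proof of Ellipticity for\\ Truncated Fourier Integral Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\chi$ be a homogeneous symplectomorphism between the punctured cotangent bundles of two compact manifolds with boundary, subject to the transmission condition. Battisti, Coriasco and Schrohe attached to $\chi$ a truncated Fourier integral operator with unitary symbol and proved that it is elliptic, hence Fredholm. We give a short proof. On the Fourier side the boundary symbol is Haseman's Riemann--Hilbert problem with a shift, which is uniquely solvable because signed area is invariant under reparametrization. The Fredholm property then follows from one kernel estimate. The argument covers all nowhere vanishing symbols and shows that ellipticity is equivalent to the vanishing of a winding number, a condition implicit in the original proof. In every dimension $n\ge2$, all elliptic choices have the same index.
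\end{abstract}

\maketitle

\section*{Introduction}

We give a short proof of the theorem of U.~Battisti, S.~Coriasco and E.~Schrohe \cite{BCS} which assigns a Fredholm operator to an admissible symplectomorphism $\chi:T^*Y\setminus0\to T^*X\setminus0$ over compact manifolds with boundary. The operator is the truncation
\[
\U=r^+Ue^+
\]
of a Fourier integral operator (FIO) $U$ associated with $\chi$, whose principal symbol $s$ is a unitary section of the Maslov bundle.

For closed manifolds the construction is due to A.~Weinstein \cite{We}. The index was computed by C.~Epstein and R.~Melrose \cite{EM} for $X=Y$, and by E.~Leichtnam, R.~Nest and B.~Tsygan \cite{LNT} in general. In that setting the Fredholm property is immediate. With a boundary, one must also invert the boundary symbol, an operator on $\Si(\R_+)$. Its invertibility is the main theorem of \cite{BCS}, Theorem 6.1. The proof given there, the only one we know, rescales the normal variable until the boundary symbol becomes a dilation. It controls this limit on a weighted space by the SG calculus and Schur's lemma, and returns to $\Si(\R_+)$ by spectral invariance. The Fredholm property is then drawn from a calculus of FIOs with operator-valued symbols, built in \cite[Sections 2--5]{BCS} and \cite{BCS2}.

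Our starting point is that, after a Fourier transform, the boundary symbol is a weighted change of variable on a circle, compressed to the Hardy space. To invert it is to solve the Riemann--Hilbert problem with a shift, posed by C.~Haseman \cite{Ha} and solved by D.~A.~Kveselava; see \cite{Ga,Ka,Li}. We prove what we need of this classical result in a page. We follow the classical plan of solving the additive problem and exponentiating. For uniqueness we use the invariant form $\oint\bar f\,df$, familiar from the work of G.~Segal \cite{Se} and of S.~Nag and D.~Sullivan \cite{NS}. This gives ellipticity without any deformation or estimate.

The result is as follows. Let $s$ be nowhere zero, and let $w$ be its winding number along the conormal lines over the boundary. Then $\U$ is elliptic if and only if $w=0$. In this case $\U:H^\nu(Y)\to H^\nu(X)$ is Fredholm for all $\nu>-\frac12$. Unitary sections with $w=0$ always exist, and the index does not depend on the section.

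The condition $w=0$ deserves a comment. Theorem 6.1 of \cite{BCS} is phrased for a unitary section, but its proof starts from a boundary symbol with amplitude $1$, for which $w=0$. Some such normalization is necessary even when $\chi$ is the identity, see Remark \ref{rem:wind}. We thus prove the theorem for every section for which it holds. The independence of the section is obtained in \cite{BCS} when $\dim Y>2$ or the Maslov bundle is trivial; we need neither hypothesis. We do not reprove the composition and Egorov theorems of \cite{BCS}, which our argument does not use.

Section \ref{sec:phase} fixes the setting and derives the form of $\chi$ at the boundary. In Section \ref{sec:has} we invert the boundary symbol. These two sections suffice for ellipticity.

In Section \ref{sec:osc} we show that the two parts of $U$ which cross the boundary are, after a reflection, ordinary singular Green operators. For pseudodifferential operators this is due to G.~Grubb \cite{Gr84}. A substitution of Kuranishi type reduces our phase to the pseudodifferential one.

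Section \ref{sec:index} contains the main theorems. As in \cite{BCS}, we obtain parametrices from $\U^*\U$ and $\U\U^*$ and compare two sections by a homotopy. The Appendix states the textbook results that we use. None of them concerns truncated FIOs.

\section{Generating Functions and Symbols}
\label{sec:phase}

Let $X$ and $Y$ be compact connected manifolds of dimension $n\ge2$ with nonempty boundary. (Components can be treated separately, and for $n=1$ there is no boundary symbol.) We fix collars, with coordinates $x=(x',x_n)$, $y=(y',y_n)$ and covariables $\xi=(\xi',\xi_n)$, $\eta=(\eta',\tau)$. The doubles are $\widetilde X=X\cup X_-$ and $\widetilde Y=Y\cup Y_-$. On either double, and on $\R=\overline\R_+\cup\overline\R_-$, we write $r^\pm$ for restriction to the two halves, $e^\pm$ for extension by zero and $J$ for the reflection. Operators on manifolds act on half-densities.

\begin{Def}
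A smooth function $f(x,y,\eta)$, positively homogeneous of degree $m\in\Z$ in $\eta\neq0$, satisfies the \emph{transmission condition} if
\[
f(x,y,-\eta)-(-1)^mf(x,y,\eta)
\]
vanishes to infinite order on $\Sigma=\{x_n=y_n=0,\ \eta'=0\}$. A classical symbol satisfies it if all its homogeneous components do. A symplectomorphism $\chi:T^*Y\setminus0\to T^*X\setminus0$ is \emph{admissible} if it is homogeneous of degree one, preserves the boundary, and its components satisfy the transmission condition.
\end{Def}

This is a parity condition on Taylor series along $\Sigma$. It therefore passes to products, quotients and derivatives, and survives division by $x_n$. It is also preserved under composition with, and inversion of, homogeneous maps which respect $\Sigma$ and whose components satisfy it.

We fix an admissible $\chi$. As usual, we extend it by Moser's argument \cite[Ch.~7]{Ca} to a homogeneous symplectomorphism, again called $\chi$, on a small conic neighborhood of $T^*Y\setminus0$ in $T^*\widetilde Y\setminus0$. The next lemma is known, see \cite{Me} and \cite[Section 1]{BCS}; we include a proof.

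\begin{Lem}\label{lem:phase}
The boundaries can be identified by a diffeomorphism in such a way that
\begin{equation}\label{eq:chi}
\chi(y',0,\eta',\tau)=(y',0,\eta',p(y',\eta',\tau)).
\end{equation}
Every boundary point has a coordinate neighborhood $\Omega$ on which $\chi$ has a generating function
\[
\psi(x,\eta)=x'\cdot\eta'+x_nh(x,\eta),\qquad x\in\Omega,\quad\eta\in\R^n\setminus0,
\]
that is, $\chi(\psi'_\eta,\eta)=(x,\psi'_x)$. Here $h$ is homogeneous of degree one and satisfies the transmission condition, $h|_{x_n=0}=p$, and $\partial_\tau h$ has a positive lower bound.
\end{Lem}

\begin{proof}
Write $\chi(y,\eta)=(x,\xi)$. Homogeneity gives $\xi\cdot dx=\eta\cdot dy$. Since $\chi$ preserves the boundary, it preserves its characteristic curves, which are the conormal lines. So $x'(y',0,\eta',\tau)$ is independent of $\tau$ for $\eta'\ne0$. Letting $\tau\to+\infty$ and using homogeneity, we find that it equals $b(y'):=x'(y',0,0,1)$. By continuity this holds for all $\eta\neq0$. The same argument for $\chi^{-1}$ shows that $b$ is a diffeomorphism, and we use it to identify the boundaries and the collars. On $y_n=0$ we now have $\xi'\cdot dy'=\eta'\cdot dy'$, which proves \eqref{eq:chi}.

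On $y_n=0$ the relation $\{\xi_n,x_n\}=1$ reads $\partial_\tau p\cdot\partial_{y_n}x_n=1$. Both factors are positive, because $x_n\ge0$ for $y_n\ge0$. Hence $y\mapsto x(y,\eta)$ has an inverse $x\mapsto y(x,\eta)$ on a neighborhood $\Omega$ of the given point. By compactness of the unit sphere, $\Omega$ can be taken independent of $\eta$. For $\psi=y(x,\eta)\cdot\eta$ we get $d\psi=y\cdot d\eta+\xi\cdot dx$, so $\psi$ generates $\chi$. It satisfies the transmission condition, and on $x_n=0$ we have $\psi=x'\cdot\eta'$ and $\partial_{x_n}\psi=p$. This defines $h$. The bound on $\partial_\tau h$ follows by homogeneity after shrinking $\Omega$.
\end{proof}

Let $\dot\R=\R\cup\{\infty\}$ be the circle with coordinate $1/\tau$ at infinity.

\begin{Lem}\label{lem:circle}
Fix $y'$ and $\eta'\ne0$. If $f$ is homogeneous of degree $m$ and satisfies the transmission condition, then $\tau^{-m}f(y',0,\eta',\tau)$ is smooth at $\tau=\infty$. In particular, $\tau\mapsto p(y',\eta',\tau)$ extends to an orientation preserving diffeomorphism of $\dot\R$.
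\end{Lem}

\begin{proof}
With $\rho=1/\tau$, the function equals $f(y',0,\rho\eta',1)$ for $\rho>0$ and $(-1)^mf(y',0,-\rho\eta',-1)$ for $\rho<0$. These have the same Taylor series at $\rho=0$. Thus $p=\tau q(1/\tau)$ near infinity, with $q$ smooth. As $\partial_\tau p$ has a positive lower bound, $p$ is a diffeomorphism of $\R$ and $q(0)>0$. So $1/p=\rho/q(\rho)$ is a coordinate at infinity.
\end{proof}

Denote by $\Delta\subset\widetilde X\times\widetilde Y$ the diagonal of the common boundary.

\begin{Def}\label{def:U}
A classical FIO $U$ of order zero associated with $\chi$ is \emph{admissible} if its kernel is, up to a term which is smooth near $\Delta$, a finite sum of integrals
\begin{equation}\label{eq:local}
\int e^{i(\psi(x,\eta)-y\cdot\eta)}a(x,y,\eta)\dbar\eta .
\end{equation}
Here $\psi$ is as in Lemma \ref{lem:phase}. The amplitude $a$ is classical of order zero, satisfies the transmission condition, vanishes near $\eta=0$, and has compact $(x,y)$-support in $\Omega\times\Omega$. We put $\U=r^+Ue^+$.
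\end{Def}

We view the principal symbol $s$ of $U$ as a section of the Maslov bundle over $T^*Y\setminus0$, homogeneous of degree zero. Since $\psi''_{\eta\eta}=0$ on $x_n=0$, the integers \eqref{eq:maslov} which relate two phases of the form \eqref{eq:local} vanish near the boundary. These phases therefore trivialize the bundle there, and $s$ becomes a function. The term \eqref{eq:local}, with leading amplitude $a_0$, contributes
\begin{equation}\label{eq:s}
a_0(x,\psi'_\eta,\eta)\,|\det\psi''_{x\eta}|^{-1/2}
\end{equation}
to $s(\psi'_\eta,\eta)$. Hence $s$ satisfies the transmission condition. On the boundary, $\det\psi''_{x\eta}=\partial_\tau p$.

Conversely, every section which satisfies the transmission condition is the symbol of an admissible $U$. To see this, extend it smoothly and split it by a partition of unity in $y$. Then solve \eqref{eq:s} for $a_0$ in the boundary charts, and quantize the interior piece in any way.

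\begin{Def}\label{def:ell}
For $(y',\eta')\in T^*\partial Y\setminus0$ let $p(\tau)=p(y',\eta',\tau)$ and $a(\tau)=s(y',0,\eta',\tau)\,p'(\tau)^{1/2}$, and set
\begin{equation}\label{eq:A}
Au(x_n)=\int e^{ix_np(\tau)}a(\tau)\hat u(\tau)\dbar\tau .
\end{equation}
The \emph{boundary symbol} of $\U$ is $\sigma_\partial(\U)(y',\eta')=r^+Ae^+$. We call $\U$ \emph{elliptic} if $s$ vanishes nowhere and $\sigma_\partial(\U)$ is bijective on $\Si(\R_+)$ at every point of $T^*\partial Y\setminus0$.
\end{Def}

These are the notions of \cite[Sections 4 and 5]{BCS}. It will make no difference whether the half-density factor $p'(\tau)^{1/2}$ is included in $a$, as only the winding number of $a$ matters.

\section{Boundary Symbols and Haseman's Problem}
\label{sec:has}

Write functions $f\in C^\infty(S^1)$ as Fourier series $\sum f_kz^k$. Then $C^\infty(S^1)=E_+\oplus E_-$, where $E_+$ consists of the series over $k\ge0$ and $E_-$ of those over $k<0$. Both are closed subalgebras, $E_-$ without unit.

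\begin{Lem}\label{lem:split}
If $\phi$ is an orientation preserving diffeomorphism of $S^1$, then
\[
C^\infty(S^1)=E_+\oplus\phi^*E_- .
\]
\end{Lem}

\begin{proof}
The quantity
\[
\frac1{2\pi i}\oint\bar f\,df=\sum_k k|f_k|^2
\]
is unchanged when $f$ is replaced by $\phi^*f$. It is nonnegative on $E_+$ and negative on $E_-\setminus0$. Hence
\begin{equation}\label{eq:cap}
E_+\cap\phi^*E_-=0,\qquad E_-\cap\phi^*E_+=0 .
\end{equation}

Let $\Pi$ be the projection onto $E_+$ along $E_-$, and let $\Pi_\phi=\phi^*\Pi(\phi^*)^{-1}$. The operator $\Pi$ is pseudodifferential, with principal symbol $1$ on positive and $0$ on negative covectors. As $\phi$ preserves the orientation, the same is true of $\Pi_\phi$. So
\[
Q=\Pi+(1-\Pi_\phi)
\]
is the identity plus an operator of order $-1$, and has index zero on $C^\infty(S^1)$. If $Qf=0$, then $\Pi f=-(1-\Pi_\phi)f$ lies in the first space in \eqref{eq:cap}, so both sides vanish. Then $f$ lies in the second space, so $f=0$. Therefore $Q$ is surjective. Its range is contained in $E_++\phi^*E_-$.
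\end{proof}

\begin{Thm}\label{th:model}
Let $p$ be an orientation preserving diffeomorphism of $\dot\R$ which fixes $\infty$. Let $a\in C^\infty(\dot\R)$ be nowhere zero, with winding number $w=\frac1{2\pi}[\arg a]_{-\infty}^{+\infty}$, and define $A$ by \eqref{eq:A}. Then $T=r^+Ae^+$ maps $\Si(\R_+)$ to itself, and on this space
\[
\dim\ker T=\max\{w,0\},\qquad\dim\operatorname{coker}T=\max\{-w,0\}.
\]
\end{Thm}

\begin{proof}
Identify $\dot\R$ with $S^1$ by $z=(1-i\tau)/(1+i\tau)$. The transform $Fu=(1+i\tau)\hat u$ maps $e^\pm\Si(\R_\pm)$ bijectively onto $E_\pm$, see Lemma \ref{app:lag}. The substitution $\xi_n=p(\tau)$ in \eqref{eq:A} gives
\begin{equation}\label{eq:Ahat}
\widehat{Au}\circ p=\frac a{p'}\,\hat u,\qquad\text{that is,}\qquad
p^*(FAu)=c\,Fu,\quad c=\frac{1+ip}{1+i\tau}\cdot\frac a{p'} .
\end{equation}
Near infinity, $p=\tau q(1/\tau)$ with $q$ smooth and positive. Hence $p'$ and $(1+ip)/(1+i\tau)$ are smooth on $\dot\R$. Neither takes values in $(-\infty,0]$, so $c$ is smooth, nowhere zero, and has winding number $w$. It follows that $T$ preserves $\Si(\R_+)$ and is equivalent to the map
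\begin{equation}\label{eq:quot}
E_+\to C^\infty(S^1)/p^*E_-,\qquad f\mapsto[cf].
\end{equation}

As $z$ has winding number $-1$, we have $c=z^{-w}e^g$ with $g$ smooth. By Lemma \ref{lem:split}, $g=g_++g_-$ with $g_+\in E_+$ and $g_-\in p^*E_-$. Multiplication by $e^{\pm g_+}$ preserves $E_+$, and multiplication by $e^{\pm g_-}$ preserves $p^*E_-$. So we may replace $c$ by $z^{-w}$ in \eqref{eq:quot}. Again by Lemma \ref{lem:split}, the quotient map is bijective on $E_+$. Finally, $z^{-w}E_+$ contains $E_+$ with codimension $w$ if $w\ge0$, and is contained in $E_+$ with codimension $-w$ if $w\le0$.
\end{proof}

\begin{rem}\label{rem:adj}
By \eqref{eq:Ahat}, $A$ is bounded on $L^2(\R)$ and $\widehat{A^*v}=\bar a\cdot(\hat v\circ p)$. Hence $A^*A$ and $AA^*$ are the Fourier multipliers $|a|^2/p'$ and $(|a|^2/p')\circ p^{-1}$. Moreover, $A^*$ has the form \eqref{eq:A}, with diffeomorphism $p^{-1}$ and amplitude $(\bar a/p')\circ p^{-1}$, whose winding number is $-w$. So for $w=0$ both $T$ and $T^*=r^+A^*e^+$ are bijective on $\Si(\R_+)$.
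\end{rem}

\section{Oscillatory Integrals across the Boundary}
\label{sec:osc}

We now study \eqref{eq:local} for $x_ny_n<0$. Put $\lambda=\langle\eta'\rangle$ and $t=x_n-y_n$, so that $|t|=|x_n|+|y_n|$. For $0\le\eps\le1$ write $x^\eps=(x',\eps x_n)$ and $y^\eps=(y',\eps y_n)$. Given an amplitude $a$ as in Definition \ref{def:U}, but of any order $m\in\Z$, set
\[
k^\eps_a(x,y,\eta')=\int e^{i(x_nh(x^\eps,\eta',\tau)-y_n\tau)}a(x^\eps,y^\eps,\eta',\tau)\dbar\tau,\qquad x_ny_n<0 .
\]
Then \eqref{eq:local} equals $\int e^{i(x'-y')\cdot\eta'}k^1_a\dbar\eta'$, while $\eps=0$ freezes the coefficients at the boundary.

\begin{Lem}\label{lem:est}
For every $N\ge0$ we have $|t|^N|k^\eps_a|\le C_N\lambda^{m+1-N}$, uniformly in $\eps$.
\end{Lem}

\begin{proof}
Since $x_n$ and $y_n$ have opposite signs, $\theta=x_n/t$ lies in $[0,1]$. The phase is $t\zeta$, where
\[
\zeta=\theta h+(1-\theta)\tau .
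\]
Regard $\theta\in[0,1]$ as an independent parameter. As $\partial_\tau\zeta$ has a positive lower bound, $(\eta',\tau)\mapsto(\eta',\zeta)$ is a homogeneous diffeomorphism. Its components satisfy the transmission condition. Thus
\[
k_a^\eps=\int e^{it\zeta}f(x^\eps,y^\eps,\eta',\zeta)\dbar\zeta ,
\]
where $f=a/\partial_\tau\zeta$ is an amplitude of the same kind as $a$ and depends smoothly on $\theta$. We claim that every such amplitude of order $m$ satisfies, uniformly in $\theta$,
\begin{equation}\label{eq:claim}
\Bigl|\int e^{it\zeta}f(x,y,\eta',\zeta)\dbar\zeta\Bigr|\le C\lambda^{m+1}
\qquad\text{whenever }t\ne0\text{ and }|x_n|,|y_n|\le|t| .
\end{equation}
Applied to $\partial_\zeta^Nf$ at $(x^\eps,y^\eps)$, this gives the lemma by integration by parts.

For $m\le-2$ the integral converges absolutely and \eqref{eq:claim} is clear. For $m\ge-1$ we use induction. Write $f=f^0+x_nf^1+y_nf^2$ by Taylor's formula, with $f^0=f|_{x_n=y_n=0}$. The $f^j$ have order $m$, with estimates uniform in $(x,y)$, and satisfy the transmission condition. In the last two terms we bound $|x_n|$ and $|y_n|$ by $|t|$ and integrate by parts once. This lowers the order, so the induction hypothesis applies.

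It remains to treat $f^0$. Let $f_j$ be its homogeneous component of degree $j\ge-1$. Suppressing $x'$ and $y'$, we have for $|\rho|\ge1$
\[
f_j(\eta',\lambda\rho)=\sum_{|\alpha|\le j+1}\frac{\eta'^\alpha}{\alpha!}\,\partial_{\eta'}^\alpha f_j(0,1)\,(\lambda\rho)^{j-|\alpha|}+O(\lambda^j\rho^{-2}).
\]
The transmission condition ensures that the same coefficients serve for both signs of $\rho$. Consequently, for all $\rho\in\R$,
\[
\lambda^{-m}f^0(\eta',\lambda\rho)=P(\rho)+\frac{\gamma}{1+i\rho}+O(\langle\rho\rangle^{-2}),
\]
where $P$ is a polynomial, and $\gamma$ and the coefficients of $P$ are uniformly bounded. The inverse Fourier transform of $P$ is supported at the origin, and those of the other two terms are uniformly bounded. The substitution $\zeta=\lambda\rho$ now gives \eqref{eq:claim}.
\end{proof}

As the collars are identified, we can speak of singular Green operators from $Y$ to $X$.

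\begin{Thm}\label{th:green}
If $U$ is admissible, then $G_1=Jr^-Ue^+$ and $G_2=r^+Ue^-J$ are classical singular Green operators of order and type zero. Their boundary symbols are $Jr^-Ae^+$ and $r^+Ae^-J$.
\end{Thm}

\begin{proof}
The map $\chi$ preserves each side of the boundary and satisfies \eqref{eq:chi}. So the kernel of an FIO associated with $\chi$ is smooth on $X_-\times Y$ and on $X\times Y_-$, except on $\Delta$. We may therefore assume that $U$ is a single term \eqref{eq:local}.

Say that a function has \emph{weight} $m$ if it is a finite sum of terms $\eps^rx_n^jy_n^lk_f^\eps$, with $r,j,l\ge0$ and amplitudes $f$ of order $m+j+l$. Such a function is $O(\lambda^{m+1})$ by Lemma \ref{lem:est}. When the derivatives $\partial_{x'}$, $\partial_{\eta'}$, $\partial_\eps$ fall on the phase, they produce $x_n$, $x_n$, $x_n^2$ times a symbol of order $1$, $0$, $1$, respectively. Differentiation under the integral thus shows that
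\begin{enumerate}[\rm(i)]
\item $\partial_{x'}$ and $\partial_{y'}$ preserve the weight;
\item $\partial_{x_n}$ and $\partial_{y_n}$ raise it by one;
\item $\partial_{\eta'}$, $\partial_\eps$ and multiplication by $x_n$ or $y_n$ lower it by one.
\end{enumerate}
After reflection of the negative variable, these rules yield the estimates \eqref{eq:green}. So $\partial_\eps^jk^\eps_a$ is a singular Green symbol-kernel of order $-j$, uniformly in $\eps$.

Now expand $k_a^1$ by Taylor's formula at $\eps=0$, and expand $a$ into homogeneous components. If $f$ is homogeneous for $|\eta|\ge1$, then $x_n^jy_n^lk^0_f$ is a homogeneous symbol-kernel. Hence $k^1_a$ is classical of order zero, with leading term $k^0_{a_0}$. For $x'=y'$ this is the kernel of $A$ on $x_ny_n<0$, by \eqref{eq:s}.
\end{proof}

\section{Ellipticity and Index}
\label{sec:index}

Let $U$ be admissible, with nowhere vanishing principal symbol $s$. By Lemma \ref{lem:circle}, $\tau\mapsto s(y',0,\eta',\tau)$ is smooth on $\dot\R$ for each $(y',\eta')\in T^*\partial Y\setminus0$. Denote its winding number by $w_s(y',\eta')$.

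\begin{Thm}\label{th:ell}
The operator $\U=r^+Ue^+$ is elliptic if and only if $w_s=0$ everywhere. In particular, it is elliptic if $s$ is a unitary section of the Maslov bundle which equals $1$ over the boundary. Such a section exists for every admissible $\chi$.
\end{Thm}

\begin{proof}
By Lemma \ref{lem:circle}, Theorem \ref{th:model} applies to $\sigma_\partial(\U)(y',\eta')$, with $w=w_s(y',\eta')$. This proves the first two assertions.

For the last one, cover the graph of $\chi$ by finitely many cones with phase functions, using near the boundary only those in \eqref{eq:local}. Take a subordinate partition of unity $(\rho_l)$, homogeneous of degree zero. With the cocycle $\mu_{jl}$ of \eqref{eq:maslov}, put
\[
s_j=\exp\Bigl(\frac{i\pi}2\sum_l\rho_l\,\mu_{jl}\Bigr).
\]
Then $s_j=i^{\mu_{jk}}s_k$, so the $s_j$ define a unitary section. It equals $1$ near the boundary, where the $\mu_{jl}$ vanish.
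\end{proof}

\begin{rem}\label{rem:wind}
Unitarity of the symbol does not by itself imply ellipticity. Let $s$ be the section just constructed. Choose a real cut-off function $\omega(y_n)$, supported in the collar and equal to $1$ near $0$. Choose also a real $\beta\in C^\infty([-1,1])$, equal to $0$ near $-1$ and to $1$ near $1$. For a product metric on the collar, the unitary section
\[
s\cdot\exp\bigl(2\pi i\,\omega(y_n)\,\beta(\tau/|\eta|)\bigr)
\]
equals $1$ near $\{y_n=0,\ \eta'=0\}$, so it satisfies the transmission condition. Its winding number is $1$. By Theorem \ref{th:model}, the boundary symbol has a one-dimensional kernel at every point.
\end{rem}

\begin{Thm}\label{th:fred}
If $\U$ is elliptic, then $\U:H^\nu(Y)\to H^\nu(X)$ is bounded and invertible modulo smoothing operators for every $\nu>-\frac12$. It is therefore Fredholm, and its index is independent of $\nu$.
\end{Thm}

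\begin{proof}
For $|\nu|<\frac12$ the map $e^+$ is bounded on $H^\nu$, hence so are $\U$ and $\U^*=r^+U^*e^+$. For $\nu\ge0$ let $\tilde u$ and $\tilde v$ be $H^\nu$-extensions of $u$ and $v$ to the doubles. Since $e^+r^++e^-r^-=1$ on $L^2$,
\[
\U u=r^+U\tilde u-G_2Jr^-\tilde u,\qquad\U^*v=r^+U^*\tilde v-G_1^*Jr^-\tilde v .
\]
By Theorem \ref{th:green}, $\U$ and $\U^*$ are thus bounded on $H^\nu$ for all $\nu>-\frac12$. In particular, they preserve smoothness up to the boundary. The same identity gives
\begin{equation}\label{eq:UU}
\U^*\U=r^+U^*Ue^+-G_1^*G_1,\qquad\U\U^*=r^+UU^*e^+-G_2G_2^* .
\end{equation}
Here $U^*U$ and $UU^*$ are classical pseudodifferential operators, with principal symbols $|s|^2$ and $|s|^2\circ\chi^{-1}$. By \eqref{eq:UU} their truncations preserve smoothness up to the boundary. So they satisfy the transmission condition, by Theorem \ref{app:tr}.

Hence $\U^*\U$ and $\U\U^*$ belong to Boutet de Monvel's pseudodifferential calculus. By Theorem \ref{th:green} and Remark \ref{rem:adj}, the first has the boundary symbol
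\[
r^+A^*Ae^+-r^+A^*e^-r^-Ae^+=T^*T,\qquad T=\sigma_\partial(\U),
\]
and the second has the boundary symbol $TT^*$. Both are bijective on $\Si(\R_+)$, by Remark \ref{rem:adj}. Theorem \ref{app:bdm} provides parametrices $\mathcal C_1$ of $\U^*\U$ and $\mathcal C_2$ of $\U\U^*$. Then $\mathcal C_1\U^*$ is a left parametrix and $\U^*\mathcal C_2$ a right parametrix of $\U$. It follows that, for each $\nu$, the kernel of $\U$ lies in $C^\infty(Y)$ and the cokernel is $C^\infty(X)/\U C^\infty(Y)$.
\end{proof}

\begin{Thm}\label{th:index}
All elliptic operators $\U$ associated with $\chi$ have the same index.
\end{Thm}

\begin{proof}
For any admissible $U$, and any cut-off function $\omega$ equal to $1$ on $Y$, we have $\U=r^+U\omega e^+$. Shrinking the support of $\omega$, we see from Theorem \ref{app:fio} that the essential norm of $\U$ on $L^2$ is at most $\sup_{T^*Y\setminus0}|s|$. So the class of $\U$ modulo compact operators depends only on $s$, and does so linearly and continuously. The index is therefore constant along any path of nowhere vanishing sections which satisfy the transmission condition and have winding number zero.

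Let $\U_0$ and $\U_1$ be elliptic, with symbols $s_0$ and $s_1$. Then $f=s_1/s_0$ is a function on the cosphere bundle of $Y$. It has a continuous logarithm on each fiber. For $n\ge3$ this holds because the fibers are simply connected. For $n=2$, a fiber over the boundary consists of the two arcs $\pm\eta'\ge0$. Along each of them the total change of $\arg f$ is zero, since $w_{s_0}=w_{s_1}=0$. So $f$ has degree zero on that fiber, and hence on all fibers, as $Y$ is connected.

Subtract from the logarithm its mean over the fiber, taken with respect to a Riemannian metric. The result $g$ does not depend on the branch. It is thus a globally defined smooth function, and $f=f_0e^g$ with $f_0\in C^\infty(Y)$ nowhere zero. Let $d(y,\eta)=g(y,-\eta)-g(y,\eta)$. On $\{y_n=0,\ \eta'=0\}$ the function $e^d-1$ vanishes to infinite order, and $d=0$ because the winding numbers are zero. Hence $d$ vanishes there to infinite order. So $s_0f_0e^{rg}$, $0\le r\le1$, is a path of the required kind. It joins the symbol of $\U_0f_0$ to that of $\U_1$, and multiplication by $f_0$ is invertible.
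\end{proof}

By Theorems \ref{th:ell}, \ref{th:fred} and \ref{th:index}, the number
\[
\ind\chi:=\ind\U,\qquad\U\text{ elliptic},
\]
is defined for every admissible symplectomorphism and is independent of the section.

\section{Appendix: The Classical Calculi}
\label{sec:app}

For FIOs on closed manifolds we refer to \cite{Ho71} and \cite[Ch.~25]{Ho4}. Let a conic Lagrangian be covered by nondegenerate phase functions $\phi_j$ with $N_j$ fiber variables $\theta$. On the overlaps,
\begin{equation}\label{eq:maslov}
\mu_{jk}=\tfrac12\bigl[(\operatorname{sgn}\phi''_{k,\theta\theta}-N_k)-(\operatorname{sgn}\phi''_{j,\theta\theta}-N_j)\bigr]
\end{equation}
is a locally constant integer cocycle. The Maslov bundle has the transition functions $i^{\mu_{jk}}$.

\begin{Thm}\label{app:fio}
Let $U$ be a classical FIO of order zero between closed manifolds, associated with a homogeneous canonical transformation $\chi$, with principal symbol $s$. Then $U$ and $U^*$ are bounded on every $H^\nu$. The operators $U^*U$ and $UU^*$ are classical pseudodifferential operators with principal symbols $|s|^2$ and $|s|^2\circ\chi^{-1}$. The essential norm of $U$ on $L^2$ is $\sup|s|$.
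\end{Thm}

The next statement is part of \cite[Theorem 18.2.15]{Ho3}.

\begin{Thm}\label{app:tr}
Let $Q$ be a classical pseudodifferential operator of order zero on $\widetilde Y$. If $r^+Qe^+$ maps $C^\infty(Y)$ to itself, then the symbol of $Q$ satisfies the transmission condition.
\end{Thm}

The remaining facts belong to L.~Boutet de Monvel's calculus \cite{BM}; see also \cite{Gr96,RS}. The first says that $\Si(\R_+)$ consists of the Laguerre series with rapidly decreasing coefficients.

\begin{Lem}\label{app:lag}
With $z=(1-i\tau)/(1+i\tau)$, the map $u\mapsto(1+i\tau)\hat u$ is an isomorphism of $e^\pm\Si(\R_\pm)$ onto $E_\pm$.
\end{Lem}

A \emph{singular Green symbol-kernel} of order $m$ is a smooth function $g(x,y,\eta')$, $x_n,y_n>0$, such that for all indices
\begin{equation}\label{eq:green}
\bigl|x_n^jy_n^l\,\partial_{x_n}^{j'}\partial_{y_n}^{l'}\partial_{x',y'}^\beta\partial_{\eta'}^\alpha g\bigr|
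\le C\langle\eta'\rangle^{m+1-j-l+j'+l'-|\alpha|}.
\end{equation}
It is \emph{homogeneous} if the substitution $(x_n,y_n,\eta')\mapsto(x_n/\kappa,y_n/\kappa,\kappa\eta')$ multiplies it by $\kappa^{m+1}$ for $\kappa,|\eta'|\ge1$. It is \emph{classical} if it is an asymptotic sum of homogeneous terms of orders $m,m-1,\dots$. A classical singular Green operator of type zero has as its kernel a finite sum of local terms $\int e^{i(x'-y')\cdot\eta'}g\dbar\eta'$ with $g$ classical, plus a function smooth up to the boundary. Its boundary symbol is the integral operator on $\R_+$ given by the leading term of $g$ at $x'=y'$.

\begin{Thm}\label{app:bdm}
{\rm(i)} Classical singular Green operators of order and type zero are bounded on $H^\nu$ for $\nu>-\frac12$. They are closed under products and adjoints, and the boundary symbol respects both operations.

{\rm(ii)} Let $G$ be such an operator on $Y$. Let $Q$ be a classical pseudodifferential operator of order zero which satisfies the transmission condition and whose principal symbol $q$ vanishes nowhere on $T^*Y\setminus0$. Suppose that the boundary symbol
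\[
r^+q(y',0,\eta',D_{y_n})e^++\sigma_\partial(G)(y',\eta')
\]
is bijective on $\Si(\R_+)$ for all $(y',\eta')\in T^*\partial Y\setminus0$. Then $r^+Qe^++G$ has a two-sided inverse modulo operators with smooth kernel, which is bounded on $H^\nu(Y)$ for all $\nu>-\frac12$.
\end{Thm}

\end{document}
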